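\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Problem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathcal{B}}
\newcommand\T{\mathcal{T}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\bz{\mathbf{z}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bs{\mathbf{s}}
\newcommand\bp{\mathbf{p}}
\newcommand\be{\mathbf{e}}
\newcommand\ba{\mathbf{a}}
\newcommand\bc{\mathbf{c}}
\newcommand\bd{\mathbf{d}}
\newcommand\ff{\mathbf{f}}
\newcommand\bg{\mathbf{g}}
\newcommand\X{\mathbf{X}}
\newcommand\Y{\mathbf{Y}}
\newcommand\Xb{\overline{\mathbf{X}}}
\newcommand\bH{\mathbf{H}}
\newcommand\bL{\mathbf{L}}
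\newcommand\Vh{\mathbf{V}_h}
\newcommand\Vdiv{\mathbf{V}_{0,h}}
\newcommand\Sh{\mathbf{S}_h}
\newcommand\Wh{\mathbf{W}_h}
\newcommand\LL{{\boldsymbol{\Lambda}}}
\newcommand\lam{\boldsymbol{\lambda}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\eeta{\boldsymbol{\eta}}
\newcommand\zzeta{\boldsymbol{\zeta}}
\newcommand\hh{\mathsf{h}}
\newcommand\Ah{\mathcal{A}_h}
\newcommand\Ch{\mathcal{C}_h}
\newcommand\Dh{\mathcal{D}_h}
\newcommand\NN{\mathcal{N}}
\newcommand\KK{\mathcal{K}}
\newcommand\err{\mathrm{err}_h}
\newcommand\osc{\mathrm{osc}_h}
\newcommand\Rdiv{R^{\mathrm{div}}}
\newcommand\ds{\,\mathrm{d}\bs}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp error estimates for inexact coupling]{Sharp error estimates for inexact coupling\\ on non-matching grids in a fictitious domain method\\ for fluid--structure interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

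\begin{abstract}
We study the distributed Lagrange multiplier method for fluid--structure interaction when the coupling term is assembled by quadrature on the solid elements, without intersecting the meshes. The analysis covers two and three dimensions and elements of any degree. If the solid mesh size $h_\B$ is at most a multiple of the fluid mesh size $h_\Omega$, the quadrature adds to the best approximation error a term of order $h_\B^2/h_\Omega$ for the $L^2$ coupling and of order $h_\B/h_\Omega$ for the $H^1$ coupling. With linear solid elements this requires no regularity of the solution, and it removes the term $h_\B^{1/2}|\log h_\B|$ from the estimates of Boffi, Credali and Gastaldi. Both orders are sharp for every admissible quadrature rule. On quasi-uniform meshes of unrelated sizes, the $L^2$ coupling converges if and only if $h_\B^2|\log h_\Omega|\to0$ in two dimensions and $h_\B^3/h_\Omega\to0$ in three.
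\end{abstract}

\maketitle

\section{Introduction}

Elastic bodies immersed in a viscous fluid appear in many applications, from heart valves to suspensions of particles. Their simulation requires a way of following a moving interface. In \emph{fitted} methods the fluid mesh moves with the solid and may become badly distorted. In \emph{unfitted} methods, such as the immersed boundary method~\cite{Peskin} and the fictitious domain method~\cite{Glowinski}, the fluid mesh is fixed, and information has to be exchanged between two unrelated grids.

We consider the unfitted formulation introduced in~\cite{BCavG} and analyzed in~\cite{BG}. The fluid is extended to the region occupied by the solid, and the two velocities are tied together by a Lagrange multiplier distributed over the solid reference domain $\B$. At the discrete level the multiplier acts through the scalar product of $\bL^2(\B)$ or of $\bH^1(\B)$. Exact integration of this \emph{coupling term} requires the intersection of the two meshes at each time step~\cite{BCG22}. It is cheaper to apply a quadrature rule on each solid element and to ignore that the fluid basis functions are only piecewise polynomial there. Similar questions arise for mortar elements~\cite{MRW}. The influence of the relative size of the two meshes on immersed methods is well known from computations~\cite{HC,LG}.

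The inexact procedure was analyzed by Boffi, Credali and Gastaldi~\cite{BCG} for linear elements in two dimensions. Denote by $h_\B$ and $h_\Omega$ the solid and fluid mesh sizes. On quasi-uniform meshes, their main result~\cite[Theorem~2, Corollaries~1 and~2]{BCG} bounds the error by the best approximation error, the error in the data, and a term of order
\begin{equation}\label{eq:old}
h_\B^{1/2}|\log h_\B|\quad(\bL^2\text{ coupling}),\qquad
h_\B^{1/2}|\log h_\B|+\frac{h_\B}{h_\Omega}\quad(\bH^1\text{ coupling}).
\end{equation}
For the $\bL^2$ coupling they also obtain first order convergence when the solution is fully regular~\cite[Proposition~8]{BCG}. This analysis is taken up in~\cite{BCG25,ABCG}. More recently, Casella and Regazzoni~\cite{CR} studied inexact integration for a different fictitious domain formulation of the Poisson problem. We are not aware of lower bounds for the method of~\cite{BCG}, or of an analysis of it in three dimensions or for higher degrees.

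The aim of this paper is to find the actual size of the error. We work in dimension $d=2,3$, with any stable conforming Stokes pair containing the piecewise linear velocities and with solid elements of any degree. There are three main results.
\begin{enumerate}
\item If $h_\B/h_\Omega$ is bounded, the terms in~\eqref{eq:old} can be replaced by
\begin{equation}\label{eq:new}
\frac{h_\B^2}{h_\Omega}\quad(\bL^2\text{ coupling}),\qquad \frac{h_\B}{h_\Omega}\quad(\bH^1\text{ coupling}),
\end{equation}
see Theorems~\ref{th:L2} and~\ref{th:H1}, which also allow graded meshes. Regularity of the solution is needed only for the $\bL^2$ coupling with solid elements of degree two or more.
\item The orders in~\eqref{eq:new} are attained, whatever the degrees and the precision of the rule (Theorem~\ref{th:sharp}). In particular, at a fixed mesh ratio the $\bL^2$ coupling is in general only of first order, and the $\bH^1$ coupling may fail to converge.
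\item On quasi-uniform meshes of unrelated sizes, the $\bL^2$ coupling converges if and only if $h_\B^2|\log h_\Omega|\to0$ for $d=2$ and $h_\B^3/h_\Omega\to0$ for $d=3$, unless the exact multiplier vanishes (Theorem~\ref{th:coarse}).
\end{enumerate}
We do not use the quadrature estimates from which~\eqref{eq:old} was derived, since they do not hold as stated (Remark~\ref{rem:correction}). Proposition~\ref{pr:quad} gives their sharp replacement.

The paper has the following structure. Section~\ref{sec:notation} fixes the notation, and Sections~\ref{sec:setting} and~\ref{sec:discrete} describe the continuous and the discrete problem. Section~\ref{sec:abstract} contains a two-sided abstract error estimate. In Section~\ref{sec:quad} we bound the quadrature error and deduce the convergence theorems. The stability proof is postponed to Section~\ref{sec:stability}, and Section~\ref{sec:examples} presents the examples which show sharpness.

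\section{Notation}\label{sec:notation}

For a set $D\subset\R^d$ we write $(\cdot,\cdot)_D$ for the scalar product of $L^2(D)$, and $\|\cdot\|_{t,D}$, $|\cdot|_{t,D}$ for the norm and seminorm of $H^t(D)$. For fractional $t$ we use the Sobolev--Slobodeckij seminorm. The maximum norm is $\|\cdot\|_{\infty,D}$, and $L^2_0(D)$ consists of the functions with zero mean. Boldface indicates vector fields and their spaces. The ball with center $\bx$ and radius $r$ is $B(\bx,r)$.

The positive constants $C$ and $c$ may depend on the domains, the coefficients, the polynomial degrees, the quadrature rules, the shape regularity of the meshes, and the constants in~\eqref{eq:bilip} and Assumption~\ref{as:spaces}. When quasi-uniformity is assumed, they may depend on it too. They are independent of the data, of the mesh sizes and of the relative position of the meshes. We write $a\simeq b$ if $ca\le b\le Ca$.

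\section{Problem setting}\label{sec:setting}

Let $\Omega$ and $\B$ be bounded connected Lipschitz polygons ($d=2$) or polyhedra ($d=3$). They are the container and the solid reference domain. The position of the solid at the previous time step is a map $\Xb:\overline\B\to\Omega$ such that, for some $L\ge1$ and all $\bs,\bs'\in\overline\B$,
\begin{equation}\label{eq:bilip}
L^{-1}|\bs-\bs'|\le|\Xb(\bs)-\Xb(\bs')|\le L|\bs-\bs'|,\qquad \dist(\Xb(\bs),\partial\Omega)\ge L^{-1}.
\end{equation}
We write $\bv(\Xb)$ for $\bv\circ\Xb$, and note that $\|\bv(\Xb)\|_{1,\B}\le C\|\bv\|_{1,\Omega}$. The fluid and the solid are described by
\[
\ba_f(\bu,\bv)=\alpha(\bu,\bv)_\Omega+(\nu\boldsymbol\varepsilon(\bu),\boldsymbol\varepsilon(\bv))_\Omega,\qquad
\ba_s(\X,\Y)=\beta(\X,\Y)_\B+\kappa(\nabla\X,\nabla\Y)_\B.
\]
Here $\boldsymbol\varepsilon$ is the symmetric gradient, $\alpha,\beta\ge0$ and $\kappa>0$ are constants, and $\nu\in L^\infty(\Omega)$ has a positive lower bound. The multiplier space $\LL$ and the coupling form $\bc$ are chosen in one of two ways:
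\[
\begin{aligned}
&\LL=\bH^1(\B)', && \bc_0(\mmu,\Y)=\langle\mmu,\Y\rangle &&(\bL^2\text{ coupling}),\\
&\LL=\bH^1(\B), && \bc_1(\mmu,\Y)=(\mmu,\Y)_\B+(\nabla\mmu,\nabla\Y)_\B &&(\bH^1\text{ coupling}).
\end{aligned}
\]
For $\mmu\in\bL^2(\B)$ we have $\bc_0(\mmu,\Y)=(\mmu,\Y)_\B$.

\begin{pro}\label{pb:cont}
For $\ff\in\bL^2(\Omega)$, $\bg\in\bL^2(\B)$ and $\bd\in\bH^1(\B)$, find $(\bu,p,\X,\lam)\in\bH^1_0(\Omega)\times L^2_0(\Omega)\times\bH^1(\B)\times\LL$ such that
\begin{subequations}
\begin{align}
&\ba_f(\bu,\bv)-(\dive\bv,p)_\Omega+\bc(\lam,\bv(\Xb))=(\ff,\bv)_\Omega&&\forall\bv\in\bH^1_0(\Omega),\label{eq:fluid}\\
&(\dive\bu,q)_\Omega=0&&\forall q\in L^2_0(\Omega),\\
&\ba_s(\X,\Y)-\bc(\lam,\Y)=(\bg,\Y)_\B&&\forall\Y\in\bH^1(\B),\label{eq:solid}\\
&\bc(\mmu,\bu(\Xb)-\X)=\bc(\mmu,\bd)&&\forall\mmu\in\LL.
\end{align}
\end{subequations}
\end{pro}

The second and fourth equations mean that $\dive\bu=0$ and $\bu(\Xb)=\X+\bd$. By~\cite{BG}, see also~\cite[Proposition~1]{BCG}, there is a unique solution, and
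\begin{equation}\label{eq:apriori}
\|\bu\|_{1,\Omega}+\|p\|_{0,\Omega}+\|\X\|_{1,\B}+\|\lam\|_\LL\le C\NN,\qquad
\NN:=\|\ff\|_{0,\Omega}+\|\bg\|_{0,\B}+\|\bd\|_{1,\B}.
\end{equation}

\section{Discretization and assembly of the coupling term}\label{sec:discrete}

Let $\T_h^\Omega$ and $\T_h^\B$ be conforming shape regular meshes of $\Omega$ and $\B$, made of closed simplices. Fluid elements are denoted by $K$ and solid elements by $T$. Their diameters are $h_K$ and $h_T$, with maxima $h_\Omega$ and $h_\B$. The function $\hh$ equals $h_T$ on each $T$.

\begin{assump}\label{as:spaces}
There are integers $k,m,n\ge1$ for which the following holds.
\begin{enumerate}
\item The space $\Vh\subset\bH^1_0(\Omega)$ consists of piecewise polynomials of degree at most $k$ on $\T_h^\Omega$, and contains the piecewise linear fields of $\bH^1_0(\Omega)$. Together with $Q_h\subset L^2_0(\Omega)$ it satisfies the Stokes inf-sup condition uniformly.
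\item $\Sh=\LL_h$ is the space of continuous piecewise polynomial fields of degree at most $m$ on $\T_h^\B$. If $\bc=\bc_0$, the $\bL^2(\B)$ projection $\Pi$ onto $\Sh$ is uniformly bounded in $\bH^1(\B)$.
\item On each solid element, $\Xb$ is a polynomial of degree at most $n$.
\end{enumerate}
\end{assump}

The setting of~\cite{BCG} is $d=2$ and $k=m=n=1$, where $\T_h^\Omega$ is the velocity mesh of the Bercovier--Pironneau element. The condition on $\Pi$ is also assumed there, and it holds on quasi-uniform meshes. Let
\[
\Vdiv=\{\bv_h\in\Vh:(\dive\bv_h,q_h)_\Omega=0\quad\forall q_h\in Q_h\}.
\]
We shall use the following standard consequence of the inf-sup condition~\cite{BBF}:
\begin{equation}\label{eq:divcorr}
\min_{\bz_h\in\Vdiv}\|\bv_h-\bz_h\|_{1,\Omega}\le C\|\dive\bv_h\|_{0,\Omega}\qquad\forall\bv_h\in\Vh.
\end{equation}

We fix two quadrature rules on the reference simplex, with weights $\omega^0_i$ and $\omega^1_i$, and map their nodes affinely to points $\bp^0_{T,i}$ and $\bp^1_{T,i}$ of each $T$. For $\mmu_h\in\LL_h$ and $\bw$ in the space
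\[
\Wh=\{\bv_h(\Xb)-\Y_h:\ \bv_h\in\Vh,\ \Y_h\in\Sh\}
\]
the inexact coupling forms are
\[
\begin{aligned}
\bc_{0,h}(\mmu_h,\bw)&=\sum_{T}|T|\sum_i\omega_i^0\,\mmu_h(\bp^0_{T,i})\cdot\bw(\bp^0_{T,i}),\\
\bc_{1,h}(\mmu_h,\bw)&=\bc_{0,h}(\mmu_h,\bw)+\sum_{T}|T|\sum_i\omega_i^1\,\nabla\mmu_h(\bp^1_{T,i}):\nabla\bw(\bp^1_{T,i}).
\end{aligned}
\]
If $\Xb(\bp^1_{T,i})$ belongs to several fluid elements, the gradient is evaluated from one of them, chosen once and for all.

\begin{assump}\label{as:rules}
Let $k'=\max\{m,kn\}$. The first rule is exact for degree $m+k'$ and the second for degree $m+k'-2$. The nodes lie in the interior of the simplex, except that for $d=2$ and $n=1$ the first rule may also have nodes on the boundary.
\end{assump}

For $k=m=n=1$ the degrees are two and zero, as in~\cite{BCG}. The condition on the nodes is not imposed there. In that setting it only prevents evaluating gradients on the edges of the solid mesh, across which they jump. The weights may have either sign.

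We write $\bc_h$ for either form. The right hand sides are approximated by linear functionals $F_h$, $G_h$, $D_h$, which may be exact or computed by quadrature.

\begin{pro}\label{pb:disc}
Find $(\bu_h^\star,p_h^\star,\X_h^\star,\lam_h^\star)\in\Vh\times Q_h\times\Sh\times\LL_h$ such that
\begin{subequations}
\begin{align}
&\ba_f(\bu_h^\star,\bv_h)-(\dive\bv_h,p_h^\star)_\Omega+\bc_h(\lam_h^\star,\bv_h(\Xb))=F_h(\bv_h)&&\forall\bv_h\in\Vh,\label{eq:fluidh}\\
&(\dive\bu_h^\star,q_h)_\Omega=0&&\forall q_h\in Q_h,\\
&\ba_s(\X_h^\star,\Y_h)-\bc(\lam_h^\star,\Y_h)=G_h(\Y_h)&&\forall\Y_h\in\Sh,\\
&\bc_h(\mmu_h,\bu_h^\star(\Xb))-\bc(\mmu_h,\X_h^\star)=D_h(\mmu_h)&&\forall\mmu_h\in\LL_h.
\end{align}
\end{subequations}
\end{pro}

Our estimates depend on the local mesh ratio
\[
\varrho=\max\{h_T/h_K:\ \Xb(T)\cap K\ne\emptyset\}.
\]
If the fluid mesh is quasi-uniform, then $\varrho\simeq h_\B/h_\Omega$. We also set
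\[
\varrho_-=\min\{1,\varrho\},\qquad\varrho_+=\max\{1,\varrho\},\qquad
\Theta=\begin{cases}(1+\log\varrho_+)^{1/2}&\text{if }d=2,\\ \varrho_+^{1/2}&\text{if }d=3.\end{cases}
\]
Assumptions~\ref{as:spaces} and~\ref{as:rules} are in force in the rest of the paper.

\section{A two-sided error estimate: abstract results}\label{sec:abstract}

The quadrature error is the bilinear form $E=\bc-\bc_h$ on $\LL_h\times\Wh$. We write $E_0$ or $E_1$ when the coupling has to be specified. By the exactness of the rules,
\begin{equation}\label{eq:exact}
E(\mmu_h,\Y_h)=0\qquad\forall\mmu_h\in\LL_h,\ \Y_h\in\Sh.
\end{equation}
We introduce two seminorms on $\LL_h$,
\[
R(\mmu_h)=\sup_{\bv_h\in\Vh}\frac{E(\mmu_h,\bv_h(\Xb))}{\|\bv_h\|_{1,\Omega}},\qquad
\Rdiv(\mmu_h)=\sup_{\bv_h\in\Vdiv}\frac{E(\mmu_h,\bv_h(\Xb))}{\|\bv_h\|_{1,\Omega}},
\]
and the Hilbert norm $\|\mmu_h\|_h=(\|\mmu_h\|_\LL^2+\Rdiv(\mmu_h)^2)^{1/2}$. This norm is needed for large $\varrho$, when $\bc_h$ is not uniformly bounded in the natural norms. The next assumption is verified in Proposition~\ref{pr:verify}.

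\begin{assump}\label{as:cont}
There is a constant $C$ such that
\[
|E(\mmu_h,\bw)|\le C\|\mmu_h\|_h\|\bw\|_{1,\B}\qquad\forall\mmu_h\in\LL_h,\ \bw\in\Wh,
\]
and $\|\be\|_h\le C|\be|$ for every constant field $\be$.
\end{assump}

The following stability result is proved in Section~\ref{sec:stability}.

\begin{prop}\label{pr:stab}
Problem~\ref{pb:disc} has a unique solution for all $F_h$, $G_h$, $D_h$. Under Assumption~\ref{as:cont},
\[
\|\bu_h^\star\|_{1,\Omega}+\|p_h^\star\|_{0,\Omega}+\|\X_h^\star\|_{1,\B}+\|\lam_h^\star\|_h
\le C\Big(\sup_{\bv_h}\frac{F_h(\bv_h)}{\|\bv_h\|_{1,\Omega}}+\sup_{\Y_h}\frac{G_h(\Y_h)}{\|\Y_h\|_{1,\B}}+\sup_{\mmu_h}\frac{D_h(\mmu_h)}{\|\mmu_h\|_h}\Big).
\]
\end{prop}

Here and below, suprema and infima run over the corresponding discrete spaces. We compare the total error
\[
\err=\|\bu-\bu_h^\star\|_{1,\Omega}+\|p-p_h^\star\|_{0,\Omega}+\|\X-\X_h^\star\|_{1,\B}+\|\lam-\lam_h^\star\|_\LL
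\]
with the best approximation error, the data error and the consistency error:
\[
\begin{aligned}
\Ah&=\inf_{\bv_h}\|\bu-\bv_h\|_{1,\Omega}+\inf_{q_h}\|p-q_h\|_{0,\Omega}+\inf_{\Y_h}\|\X-\Y_h\|_{1,\B}+\inf_{\mmu_h}\|\lam-\mmu_h\|_\LL,\\
\Dh&=\sup_{\bv_h}\frac{F_h(\bv_h)-(\ff,\bv_h)_\Omega}{\|\bv_h\|_{1,\Omega}}+\sup_{\Y_h}\frac{G_h(\Y_h)-(\bg,\Y_h)_\B}{\|\Y_h\|_{1,\B}}\\
&\qquad+\sup_{\mmu_h}\frac{D_h(\mmu_h)-\bc(\mmu_h,\bd)}{\|\mmu_h\|_\LL}+\inf_{\Y_h}\|\bd-\Y_h\|_{1,\B},\\
\Ch&=\inf_{\mmu_h}\big(\|\lam-\mmu_h\|_\LL+R(\mmu_h)\big).
\end{aligned}
\]
Each term of $\Dh$ involves only the data and one mesh, and is covered by the classical theory~\cite{Ciarlet}. In the time stepping scheme $\bd$ is a multiple of $\Xb\in\Sh$. In that case $\Dh=0$ if the right hand sides are integrated exactly.

\begin{teo}\label{th:abstract}
We always have $\Ah+\Ch\le C(\err+\Dh)$. Under Assumption~\ref{as:cont} we also have
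\[
\err\le C(\Ah+\Ch+\Dh).
\]
\end{teo}

\begin{proof}
Clearly $\Ah\le\err$. Subtracting~\eqref{eq:fluidh} from~\eqref{eq:fluid} gives, for $\bv_h\in\Vh$,
\[
\begin{aligned}
E(\lam_h^\star,\bv_h(\Xb))={}&\ba_f(\bu_h^\star-\bu,\bv_h)-(\dive\bv_h,p_h^\star-p)_\Omega\\
&+\bc(\lam_h^\star-\lam,\bv_h(\Xb))+(\ff,\bv_h)_\Omega-F_h(\bv_h).
\end{aligned}
\]
Hence $R(\lam_h^\star)\le C(\err+\Dh)$. The first claim follows by taking $\mmu_h=\lam_h^\star$ in $\Ch$.

For the second claim, by~\eqref{eq:divcorr} and $\dive\bu=0$ we can choose $\bv_h\in\Vdiv$, $q_h\in Q_h$ and $\Y_h,\bd_h\in\Sh$ with
\[
\|\bu-\bv_h\|_{1,\Omega}+\|p-q_h\|_{0,\Omega}+\|\X-\Y_h\|_{1,\B}+\|\bd-\bd_h\|_{1,\B}\le C(\Ah+\Dh).
\]
Let $\mmu_h\in\LL_h$ be arbitrary. Then $(\bu_h^\star-\bv_h,p_h^\star-q_h,\X_h^\star-\Y_h,\lam_h^\star-\mmu_h)$ solves Problem~\ref{pb:disc} with right hand sides
\[
\begin{aligned}
\widetilde F(\bv)&=\ba_f(\bu-\bv_h,\bv)-(\dive\bv,p-q_h)_\Omega+\bc(\lam-\mmu_h,\bv(\Xb))\\
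&\qquad+E(\mmu_h,\bv(\Xb))+F_h(\bv)-(\ff,\bv)_\Omega,\\
\widetilde G(\Y)&=\ba_s(\X-\Y_h,\Y)-\bc(\lam-\mmu_h,\Y)+G_h(\Y)-(\bg,\Y)_\B,\\
\widetilde D(\eeta)&=\bc\big(\eeta,(\bu-\bv_h)(\Xb)-(\X-\Y_h)\big)+E(\eeta,\bv_h(\Xb))+D_h(\eeta)-\bc(\eeta,\bd).
\end{aligned}
\]
The quadrature term in $\widetilde F$ is bounded by $R(\mmu_h)\|\bv\|_{1,\Omega}$. In the quadrature term of $\widetilde D$ we subtract a function of $\Sh$, an idea taken from~\cite[Proposition~8]{BCG}. By~\eqref{eq:exact} and $\bu(\Xb)=\X+\bd$, this term equals $E(\eeta,\bw)$ with
\[
\bw=\bv_h(\Xb)-\Y_h-\bd_h=(\bv_h-\bu)(\Xb)+(\X-\Y_h)+(\bd-\bd_h).
\]
Assumption~\ref{as:cont} bounds it by $C(\Ah+\Dh)\|\eeta\|_h$. All other terms are bounded by continuity or by $\Dh$. Since $\|\cdot\|_\LL\le\|\cdot\|_h$, Proposition~\ref{pr:stab} and the triangle inequality give
\[
\err\le C\big(\Ah+\Dh+\|\lam-\mmu_h\|_\LL+R(\mmu_h)\big).
\]
It remains to minimize over $\mmu_h$.
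\end{proof}

\section{Quadrature error and convergence estimates}\label{sec:quad}

By Theorem~\ref{th:abstract}, we have to verify Assumption~\ref{as:cont} and to estimate $\Ch$. As in~\cite{BCG}, we single out the solid elements $T$ such that $\Xb(T)$ is not contained in one fluid element. We call them \emph{cut}, and we denote their union by $\Gamma_h$.

The first lemma is a variant of the discrete Sobolev inequality~\cite{BX}. Its right hand side involves only $T$, however small the intersections of $\Xb(T)$ with the fluid elements may be.

\begin{lem}\label{le:point}
Let $\bw\in\Wh$, and let $\bw_T$ be its mean value on $T\in\T_h^\B$. Then, for all nodes,
\begin{align}
|\nabla\bw(\bp^1_{T,i})|&\le C\varrho_+^{d/2}h_T^{-d/2}\|\nabla\bw\|_{0,T},\label{eq:point1}\\
|\bw(\bp^0_{T,i})-\bw_T|&\le C\Theta\,h_T^{1-d/2}\|\nabla\bw\|_{0,T}.\label{eq:point0}
\end{align}
\end{lem}

\begin{proof}
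By shape regularity there is a fixed $\delta\in(0,1/2)$ such that $B(\bp,2\delta h_T)\subset T$ for every interior node $\bp$. Put $r=\delta h_T/\varrho_+$. Every fluid element meeting $\Xb(T)$ has diameter at least $r$.

\emph{Step 1.} Let $\bp$ be an interior node, let $\bs\in B(\bp,r)$, and let $K$ contain $\Xb(\bs)$. By invariance of domain and~\eqref{eq:bilip}, the set $\Xb(B(\bs,r))$ contains $B(\Xb(\bs),r/L)$. Shrink $K$ towards $\Xb(\bs)$ until its diameter is $r/(2L)$. The resulting simplex lies in $K$ and contains a ball $B(\by,cr)$, with $c\le1/4$. We have $\by=\Xb(\bs')$ for some $\bs'$ with $|\bs'-\bs|\le r/2$. Therefore $B'=B(\bs',cr/L)$ is contained in $B(\bs,r)\subset T$, and $\Xb(B')\subset K$.

On $T\cap\Xb^{-1}(K)$ the function $\bw$ coincides with a polynomial $\bw^K$ of degree at most $k'$. By scaling and equivalence of norms on polynomials,
\begin{equation}\label{eq:localinv}
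|\nabla\bw^K(\bs)|\le Cr^{-d/2}\|\nabla\bw^K\|_{0,B'}\le Cr^{-d/2}\|\nabla\bw\|_{0,T}.
\end{equation}
The choice $\bs=\bp$ gives~\eqref{eq:point1}.

\emph{Step 2.} Since $T$ is convex and $\bw$ is Lipschitz on $T$, the potential estimate~\cite[Lemma~7.16]{GT} holds at every $\bp\in T$:
\[
|\bw(\bp)-\bw_T|\le\frac{h_T^d}{d|T|}\int_T\frac{|\nabla\bw(\bs)|}{|\bs-\bp|^{d-1}}\ds .
\]
By the Cauchy--Schwarz inequality, the integral over $T\setminus B(\bp,r)$ is at most
\[
C\Big(\int_r^{h_T}t^{1-d}\,\mathrm{d}t\Big)^{1/2}\|\nabla\bw\|_{0,T}\le C\Theta\,h_T^{1-d/2}\|\nabla\bw\|_{0,T}.
\]
If $\bp$ is an interior node, \eqref{eq:localinv} bounds the integral over $B(\bp,r)$ by $Cr^{1-d/2}\|\nabla\bw\|_{0,T}$. Since $r^{1-d/2}\le C\Theta h_T^{1-d/2}$, we obtain~\eqref{eq:point0}.

\emph{Step 3.} It remains to bound the integral over $T\cap B(\bp,r)$ when $\bp\in\partial T$, $d=2$ and $n=1$. This set is the union of the convex sets $P_K=T\cap B(\bp,r)\cap\Xb^{-1}(K)$. If $P_K\ne\emptyset$, then $K\cap B(\Xb(\bp),(L+1)r)$ contains a disc of radius $cr$. So at most $C$ of these sets are nonempty, and we discard those of measure zero.

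On a convex set $P$, polynomials satisfy $\|q\|_{\infty,P}\le C|P|^{-1/2}\|q\|_{0,P}$ with $C$ depending only on the degree. Indeed, the inequality is affine invariant, and by John's theorem we may assume that $P$ lies between concentric discs of radii $1$ and $2$. Moreover $\int_P|\bs-\bp|^{-1}\ds\le2(\pi|P|)^{1/2}$, by comparison with the disc of equal area centered at $\bp$. Hence each $P_K$ contributes at most $C\|\nabla\bw\|_{0,T}$, and~\eqref{eq:point0} follows.
\end{proof}

The second lemma expresses that $\Gamma_h$ is thin when $\varrho$ is small.

\begin{lem}\label{le:thin}
Fix $t>1/2$. For $\bv_h\in\Vh$ and $\phi\in H^t(\B)$,
\[
\|\bv_h(\Xb)\|_{1,\Gamma_h}\le C\varrho_-^{1/2}\|\bv_h\|_{1,\Omega},\qquad
\|\phi\|_{0,\Gamma_h}\le C\varrho_-^{1/2}\|\phi\|_{t,\B}.
\]
\end{lem}

\begin{proof}
We may assume $\varrho<1$ and $t<1$. Let $T$ be cut and $\bx\in\Xb(T)\cap K$. Since $\Xb(T)$ also contains a point outside $K$, we have $\dist(\bx,\partial K)\le Lh_T\le L\varrho h_K$. Thus $\Xb(\Gamma_h)$ is covered by the strips
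\[
S_K=\{\bx\in K:\dist(\bx,\partial K)\le L\varrho h_K\},\qquad |S_K|\le C\varrho|K|.
\]
A polynomial $q$ of degree at most $k$ satisfies $\|q\|_{0,S_K}^2\le|S_K|\,\|q\|_{\infty,K}^2\le C\varrho\|q\|_{0,K}^2$. We apply this to $\bv_h$ and $\nabla\bv_h$, sum over $K$, and change variables. This gives the first bound.

By~\eqref{eq:bilip}, the norm of $\phi\circ\Xb^{-1}$ in $H^t(\Xb(\B))$ is at most $C\|\phi\|_{t,\B}$. Also, $|B(\bx,r)\cap\Xb(\B)|\ge cr^d$ for $\bx\in\Xb(\B)$ and $r\le1$. A domain with this property is an extension domain for $H^t$, $0<t<1$, see~\cite{Zhou}. Let $\psi$ be an extension with $\|\psi\|_{t,\R^d}\le C\|\phi\|_{t,\B}$. On the reference simplex, the $L^2$ norms of a function on the sections parallel to a face are uniformly bounded by its $H^t$ norm, because $t>1/2$. Integrating over the sections within distance $C\varrho$ of each face and scaling, we get
\[
\|\psi\|_{0,S_K}^2\le C\varrho\big(\|\psi\|_{0,K}^2+h_K^{2t}|\psi|_{t,K}^2\big).
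\]
Since $\sum_K|\psi|_{t,K}^2\le|\psi|_{t,\R^d}^2$, the second bound follows.
\end{proof}

\begin{prop}\label{pr:quad}
For all $\mmu_h\in\LL_h$ and $\bw\in\Wh$,
\begin{equation}\label{eq:E}
|E_0(\mmu_h,\bw)|\le C\Theta\|\hh\mmu_h\|_{0,\Gamma_h}\|\nabla\bw\|_{0,\Gamma_h},\qquad
|E_1(\mmu_h,\bw)|\le C\varrho_+^{d/2}\|\mmu_h\|_{1,\Gamma_h}\|\nabla\bw\|_{0,\Gamma_h}.
\end{equation}
Consequently,
\begin{equation}\label{eq:R}
R(\mmu_h)\le
\begin{cases}
C\Theta\varrho_-^{1/2}\|\hh\mmu_h\|_{0,\Gamma_h}&\text{if }\bc=\bc_0,\\
C\varrho_+^{d/2}\varrho_-^{1/2}\|\mmu_h\|_{1,\Gamma_h}&\text{if }\bc=\bc_1.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
If $T$ is not cut, then $\bw|_T$ is a polynomial of degree at most $k'$, and both rules are exact. If $T$ is cut, the first rule is still exact for $\mmu_h\cdot\bw_T$. Its error on $\mmu_h\cdot\bw$ is therefore at most
\[
\|\mmu_h\|_{0,T}\|\bw-\bw_T\|_{0,T}+C|T|\,\|\mmu_h\|_{\infty,T}\max_i|\bw(\bp^0_{T,i})-\bw_T|
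\le C\Theta h_T\|\mmu_h\|_{0,T}\|\nabla\bw\|_{0,T}.
\]
Here we used the Poincar\'e inequality, \eqref{eq:point0}, and $\|\mmu_h\|_{\infty,T}\le C|T|^{-1/2}\|\mmu_h\|_{0,T}$. Similarly, by~\eqref{eq:point1}, the error of the second rule on $\nabla\mmu_h:\nabla\bw$ is at most $C\varrho_+^{d/2}\|\nabla\mmu_h\|_{0,T}\|\nabla\bw\|_{0,T}$. Summing over the cut elements and using $\Theta\le\varrho_+^{d/2}$ gives~\eqref{eq:E}. Lemma~\ref{le:thin} then gives~\eqref{eq:R}.
\end{proof}

For $\bc=\bc_0$ we have to estimate $\|\hh\mmu_h\|_{0,\Gamma_h}$ when $\mmu_h$ approximates $\lam$. In general $\lam$ is not in $\bL^2(\B)$, because it contains the traction on $\partial\B$. We use the solid equation in place of regularity. The tool is the bubble function technique of a posteriori analysis~\cite{Verfurth}, whose use in a priori estimates we borrow from Gudi~\cite{Gudi}. Let $P_0$ be the $L^2$ projection onto piecewise constants on $\T_h^\B$, and put
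\[
\osc=\|\nabla\X-P_0\nabla\X\|_{0,\Gamma_h}.
\]

\begin{lem}\label{le:bubble}
Let $\bc=\bc_0$. For all $\mmu_h\in\LL_h$,
\begin{align}
\|\hh\mmu_h\|_{0,\Gamma_h}&\le C\|\mmu_h\|_\LL,\label{eq:inverse}\\
\|\hh\mmu_h\|_{0,\Gamma_h}&\le C\big(\|\lam-\mmu_h\|_\LL+\osc+h_\B\|\bg-\beta\X\|_{0,\Gamma_h}\big).\label{eq:medius}
\end{align}
\end{lem}

\begin{proof}
Let $b_T$ be the product of the barycentric coordinates of $T$. Define $\Y=h_T^2b_T\mmu_h$ on each cut element and $\Y=\mathbf0$ elsewhere. Then $\Y\in\bH^1(\B)$, and by scaling
\[
\|\hh\mmu_h\|_{0,\Gamma_h}^2\le C(\mmu_h,\Y)_\B,\qquad
\|\Y\|_{1,\B}+\|\hh^{-1}\Y\|_{0,\B}\le C\|\hh\mmu_h\|_{0,\Gamma_h}.
\]
This proves~\eqref{eq:inverse}, a known inverse inequality (cf.~\cite[Proposition~7]{BCG}). Since $\Y$ vanishes on the boundary of each element, $P_0\nabla\Y=0$. Hence~\eqref{eq:solid} yields
\[
(\mmu_h,\Y)_\B=\langle\mmu_h-\lam,\Y\rangle+\kappa(\nabla\X-P_0\nabla\X,\nabla\Y)_{\Gamma_h}-(\bg-\beta\X,\Y)_{\Gamma_h},
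\]
and~\eqref{eq:medius} follows.
\end{proof}

When the solid mesh is much coarser than the fluid mesh, the first bound in~\eqref{eq:R} can be reversed. This holds for every $\mmu_h$, even with discretely divergence free test functions. These are modeled on the test functions used for perforated domains by Cioranescu and Murat~\cite{CM} and by Allaire~\cite{Allaire}. The mapped quadrature nodes play the role of holes of size $h_\Omega$.

\begin{prop}\label{pr:reverse}
Let $\bc=\bc_0$, and let both meshes be quasi-uniform. There is a constant $\varrho_*$ such that, if $\varrho\ge\varrho_*$, then
\[
\Rdiv(\mmu_h)\ge c\,h_\B\Theta\,\|\mmu_h\|_{0,\B}\qquad\forall\mmu_h\in\LL_h.
\]
\end{prop}

\begin{proof}
We may assume $\|\mmu_h\|_{0,\B}=1$ and $\varrho\ge4$. Let $\bs_i$ be the distinct nodes of the first rule in $\overline\B$, and put $\bx_i=\Xb(\bs_i)$. Two distinct points are distinguished by some piecewise linear hat function of $\T_h^\B$. The hat functions have Lipschitz constant at most $C/h_\B$, and their values at the nodes belong to a fixed finite set. Hence distinct nodes are at distance at least $ch_\B$. By~\eqref{eq:bilip}, there is $c_*>0$ such that the balls $B(\bx_i,c_*h_\B)$ are disjoint and contained in $\Omega$. By scaling we also have
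\begin{equation}\label{eq:nodal}
\sum_i|\mmu_h(\bs_i)|^2\le Ch_\B^{-d}.
\end{equation}

Fix a smooth $d\times d$ matrix field $Z$ with divergence free columns, supported in $B(\mathbf0,1)$ and equal to the identity on $B(\mathbf0,1/2)$. Each column is obtained as the curl of a linear potential multiplied by a cutoff function. Let $M\ge4$ be a parameter, on which the constants $C$ below do not depend. Put $r=Mh_\Omega$, and let $J=\lfloor\frac12\log_2\varrho\rfloor$ if $d=2$ and $J=1$ if $d=3$. We define
\[
\bz(\bx)=\sum_i\frac1J\sum_{j=0}^{J-1}Z\Big(\frac{\bx-\bx_i}{2^jr}\Big)\mmu_h(\bs_i),
\]
and denote by $\bz_I$ its piecewise linear interpolant on $\T_h^\Omega$.

The $i$-th term of $\bz$ and its interpolant are supported in $B(\bx_i,2^Jr)$, and
\[
2^Jr\le M\varrho^{1/2}h_\Omega\le CM\varrho^{-1/2}h_\B.
\]
We take $\varrho$ so large, depending on $M$, that this radius is less than $c_*h_\B$. Then $\bz_I\in\Vh$. Since $\bz=\mmu_h(\bs_i)$ on $B(\bx_i,2h_\Omega)$, we have $\bz_I(\bx_i)=\mmu_h(\bs_i)$. Therefore $\bc_{0,h}(\mmu_h,\bz_I(\Xb))=\bc_{0,h}(\mmu_h,\mmu_h)=1$. Moreover $|\bz_I|\le C|\mmu_h(\bs_i)|$ on the $i$-th ball, so~\eqref{eq:nodal} gives $\|\bz_I\|_{0,\Omega}\le C(M\varrho^{-1/2})^{d/2}$. It follows that
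\begin{equation}\label{eq:EzI}
|E_0(\mmu_h,\bz_I(\Xb))|\ge1-C(M\varrho^{-1/2})^{d/2}.
\end{equation}

The derivatives of the terms defining $\bz$ are supported in non-overlapping annuli. For $l=1,2$, scaling and~\eqref{eq:nodal} give
\[
|\bz|_{l,\Omega}^2\le Ch_\B^{-d}J^{-2}\sum_{j=0}^{J-1}(2^jr)^{d-2l}\le Ch_\B^{-d}J^{-1}r^{d-2l}.
\]
In both dimensions $h_\B^{-d}J^{-1}h_\Omega^{d-2}\simeq(h_\B\Theta)^{-2}$. Hence
\[
|\bz|_{1,\Omega}\le\frac{CM^{1/2}}{h_\B\Theta},\qquad
\|\bz-\bz_I\|_{1,\Omega}\le Ch_\Omega|\bz|_{2,\Omega}\le\frac{CM^{-1/2}}{h_\B\Theta}.
\]
As $\dive\bz=0$, \eqref{eq:divcorr} provides $\bz_h\in\Vdiv$ with $\|\bz_h-\bz_I\|_{1,\Omega}\le CM^{-1/2}(h_\B\Theta)^{-1}$. By~\eqref{eq:EzI} and~\eqref{eq:E},
\[
|E_0(\mmu_h,\bz_h(\Xb))|\ge1-C(M\varrho^{-1/2})^{d/2}-CM^{-1/2}.
\]
We fix first $M$ and then $\varrho_*$ so that the right hand side is at least $1/2$ for $\varrho\ge\varrho_*$. Since $\|\bz_h\|_{1,\Omega}\le CM^{1/2}(h_\B\Theta)^{-1}$, the claim follows.
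\end{proof}

\begin{prop}\label{pr:verify}
Assumption~\ref{as:cont} holds in each of the following cases.
\begin{enumerate}
\item We have $\varrho\le\varrho_0$ for a fixed $\varrho_0$, with either coupling. The constant depends on $\varrho_0$, and in this case $R(\mmu_h)\le C\|\mmu_h\|_\LL$ for all $\mmu_h\in\LL_h$.
\item We have $\bc=\bc_0$, both meshes are quasi-uniform, and $h_\B\Theta\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case, \eqref{eq:E} and~\eqref{eq:inverse} give $|E(\mmu_h,\bw)|\le C\|\mmu_h\|_\LL\|\bw\|_{1,\B}$, which implies all the claims. In the second case we may therefore assume $\varrho\ge\varrho_*$. Then~\eqref{eq:E} and Proposition~\ref{pr:reverse} give $|E_0(\mmu_h,\bw)|\le C\Rdiv(\mmu_h)\|\bw\|_{1,\B}$. For a constant field, \eqref{eq:R} gives $\|\be\|_h\le C(1+h_\B\Theta)|\be|\le C|\be|$.
\end{proof}

We can now prove the error estimates, beginning with a bounded mesh ratio. The next two theorems do not require quasi-uniformity, and their constants depend on $\varrho_0$.

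\begin{teo}\label{th:L2}
Let $\bc=\bc_0$ and $\varrho\le\varrho_0$. If $m=1$, then
\begin{equation}\label{eq:L2a}
\err\le C\big(\Ah+\Dh+h_\B\,\varrho^{1/2}\NN\big).
\end{equation}
If in addition $\bg\in\bH^1(\B)$, then
\begin{equation}\label{eq:L2b}
\err\le C\big(\Ah+\Dh+h_\B\,\varrho\,(\NN+\|\bg\|_{1,\B})\big).
\end{equation}
For $m\ge2$, both estimates hold with the additional term $C\varrho^{1/2}\osc$. This term is at most $Ch_\B^t\varrho^{1/2}\|\X\|_{1+t,\B}$ if $\X\in\bH^{1+t}(\B)$ with $0\le t\le1$, and at most $Ch_\B\varrho\|\X\|_{3,\B}$ if $\X\in\bH^3(\B)$.
\end{teo}

\begin{proof}
By Theorem~\ref{th:abstract} and Proposition~\ref{pr:verify}, it is enough to bound $\Ch$. Let $\mmu_h$ be the best approximation of $\lam$ in $\LL$. From~\eqref{eq:R} and~\eqref{eq:medius},
\[
\Ch\le C\big(\Ah+\varrho^{1/2}\osc+h_\B\varrho^{1/2}\|\bg-\beta\X\|_{0,\Gamma_h}\big).
\]
By~\eqref{eq:apriori} the last norm is at most $C\NN$. If $\bg\in\bH^1(\B)$, Lemma~\ref{le:thin} bounds it by $C\varrho^{1/2}(\NN+\|\bg\|_{1,\B})$.

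If $m=1$, the gradients of functions in $\Sh$ are piecewise constant, so that $\osc\le\Ah$. For any $m$, the Poincar\'e inequality on each element gives $\osc\le Ch_\B^t\|\X\|_{1+t,\B}$. It also gives $\osc\le Ch_\B|\X|_{2,\Gamma_h}$, and $|\X|_{2,\Gamma_h}\le C\varrho^{1/2}\|\X\|_{3,\B}$ by Lemma~\ref{le:thin}.
\end{proof}

\begin{teo}\label{th:H1}
Let $\bc=\bc_1$, $\varrho\le\varrho_0$ and $\bd\in\bH^2(\B)$. Then, for all degrees,
\[
\err\le C\big(\Ah+\Dh+\varrho\,(\NN+\|\bd\|_{2,\B})\big).
\]
\end{teo}

\begin{proof}
Again it is enough to bound $\Ch$. Taking the best approximation of $\lam$ in~\eqref{eq:R}, we find
\begin{equation}\label{eq:CH1}
\Ch\le C\big(\Ah+\varrho^{1/2}\|\lam\|_{1,\Gamma_h}\big).
\end{equation}
By~\eqref{eq:solid}, the field $\zzeta=\lam-\kappa\X$ satisfies
\[
(\nabla\zzeta,\nabla\Y)_\B+(\zzeta,\Y)_\B=((\beta-\kappa)\X-\bg,\Y)_\B\qquad\forall\Y\in\bH^1(\B).
\]
On a Lipschitz polygon or polyhedron, the solution operator of this homogeneous Neumann problem is bounded from $L^2$ to $H^{1+t}$ for some $t\in(1/2,1]$, see~\cite{Grisvard} and~\cite[Corollary~23.5]{Dauge}. Thus $\|\zzeta\|_{1+t,\B}\le C\NN$.

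Let $\bv_h$ be the $\bH^1(\Omega)$ projection of $\bu$ onto $\Vh$. Since $\X=\bu(\Xb)-\bd$,
\[
\lam=\kappa(\bu-\bv_h)(\Xb)+\kappa\bv_h(\Xb)+(\zzeta-\kappa\bd).
\]
We apply the first bound of Lemma~\ref{le:thin} to $\bv_h$, and the second to $\zzeta-\kappa\bd$ and to its gradient. This gives
\[
\|\lam\|_{1,\Gamma_h}\le C\big(\Ah+\varrho^{1/2}(\NN+\|\bd\|_{2,\B})\big),
\]
which we insert in~\eqref{eq:CH1}.
\end{proof}

\begin{rem}
For linear solid elements, a bounded ratio and the $\bL^2$ coupling, \eqref{eq:L2a} shows that the inexact method retains every rate $O(h_\B^t)$, $t\le1$, that holds for $\Ah+\Dh$. There is no logarithmic loss, and the size of the smallest solid element, which appears in~\cite[Corollaries~1 and~2]{BCG}, plays no role.
\end{rem}

We finally remove the bound on the ratio for the $\bL^2$ coupling. The consistency error is then governed by the $K$-functional
\[
\KK(\tau)=\inf_{\eeta\in\bL^2(\B)}\big(\|\lam-\eeta\|_\LL+\tau\|\eeta\|_{0,\B}\big),\qquad\tau>0.
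\]

\begin{teo}\label{th:coarse}
Let $\bc=\bc_0$, and let both meshes be quasi-uniform.
\begin{enumerate}
\item If $h_\B\Theta\le1$, then $\err\le C\big(\Ah+\KK(h_\B\Theta)+\Dh\big)$.
\item If $\varrho\ge\varrho_*$, then $\Ah+\KK(h_\B\Theta)\le C(\err+\Dh)$.
\item Fix $\Xb$ and the data, and assume $\lam\ne\mathbf0$. Along any sequence of meshes with $h_\B\to0$ and $\Ah+\Dh\to0$, we have $\err\to0$ if and only if
\begin{equation}\label{eq:threshold}
h_\B^2|\log h_\Omega|\to0\quad(d=2),\qquad h_\B^3/h_\Omega\to0\quad(d=3).
\end{equation}
\end{enumerate}
\end{teo}

\begin{proof}
By duality, $\Pi$ extends to a uniformly bounded projection of $\LL$ onto $\LL_h$. Hence, for $\eeta\in\bL^2(\B)$,
\[
\|\lam-\Pi\eeta\|_\LL\le\|\lam-\Pi\lam\|_\LL+\|\Pi(\lam-\eeta)\|_\LL\le C(\Ah+\|\lam-\eeta\|_\LL).
\]
By~\eqref{eq:R} we also have $R(\Pi\eeta)\le Ch_\B\Theta\|\eeta\|_{0,\B}$. So $\Ch\le C(\Ah+\KK(h_\B\Theta))$, and (1) follows from Theorem~\ref{th:abstract} and Proposition~\ref{pr:verify}.

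If $\varrho\ge\varrho_*$, then Proposition~\ref{pr:reverse} and $R\ge\Rdiv$ give $\Ch\ge c\,\KK(h_\B\Theta)$. Thus (2) follows from the first part of Theorem~\ref{th:abstract}.

Since $h_\B\to0$ and $\varrho\simeq h_\B/h_\Omega$, condition~\eqref{eq:threshold} is equivalent to $h_\B\Theta\to0$. If it holds, then $\KK(h_\B\Theta)\to0$ because $\bL^2(\B)$ is dense in $\LL$, and (1) gives convergence. Otherwise $h_\B\Theta$ is bounded away from zero along a subsequence, on which $\varrho\to\infty$. As $\|\eeta\|_\LL\le\|\eeta\|_{0,\B}$, we have $\KK(\tau)\ge\min\{1,\tau\}\|\lam\|_\LL$. By (2), the error does not tend to zero.
\end{proof}

The thresholds in~\eqref{eq:threshold} correspond to the critical size, in~\cite{CM,Allaire}, of holes of diameter $h_\Omega$ with spacing $h_\B$. In particular, some restriction on $h_\Omega$ is necessary in~\cite[Corollary~1]{BCG}, although a very mild one suffices for convergence in two dimensions.

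\section{Stability of the inexact problem}\label{sec:stability}

In this section we prove Proposition~\ref{pr:stab}. We follow the two steps of~\cite[Section~8]{BCG}, now with the norm $\|\cdot\|_h$ for the multiplier, and then recover the pressure. No result of Section~\ref{sec:quad} is used.

\begin{proof}[Proof of Proposition~\ref{pr:stab}]
The spaces are finite dimensional, so Assumption~\ref{as:cont} always holds with a mesh dependent constant. It is therefore enough to prove both claims under this assumption. It implies
\begin{equation}\label{eq:chcont}
|\bc_h(\mmu_h,\bw)|\le C\|\mmu_h\|_h\|\bw\|_{1,\B}\qquad\forall\mmu_h\in\LL_h,\ \bw\in\Wh.
\end{equation}
Restrict the trial and test velocities to $\Vdiv$. By~\eqref{eq:exact}, Problem~\ref{pb:disc} becomes a saddle point problem on $(\Vdiv\times\Sh)\times\LL_h$, with principal form $\ba_f+\ba_s$ and bounded constraint form $\bc_h(\mmu_h,\bv_h(\Xb)-\Y_h)$.

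\emph{Inf-sup condition.} For $\mmu_h\in\LL_h$, let
\[
S=\sup_{(\bv_h,\Y_h)\in\Vdiv\times\Sh}\frac{\bc_h(\mmu_h,\bv_h(\Xb)-\Y_h)}{(\|\bv_h\|_{1,\Omega}^2+\|\Y_h\|_{1,\B}^2)^{1/2}}.
\]
Taking $\bv_h=\mathbf0$ gives $|\bc(\mmu_h,\Y_h)|\le S\|\Y_h\|_{1,\B}$ for all $\Y_h\in\Sh$. If $\bc=\bc_1$, we choose $\Y_h=\mmu_h$. If $\bc=\bc_0$, we use $(\mmu_h,\Y)_\B=(\mmu_h,\Pi\Y)_\B$ for $\Y\in\bH^1(\B)$ and the boundedness of $\Pi$. In both cases $\|\mmu_h\|_\LL\le CS$. Taking instead $\Y_h=\mathbf0$ and recalling that $E=\bc-\bc_h$, we get $\Rdiv(\mmu_h)\le C\|\mmu_h\|_\LL+S$. Hence $\|\mmu_h\|_h\le CS$.

\emph{Ellipticity in the kernel.} Let $(\bv_h,\Y_h)$ belong to the kernel of the constraint. For a constant field $\be$, \eqref{eq:chcont} and Assumption~\ref{as:cont} give
\[
(\be,\Y_h)_\B=\bc(\be,\Y_h)=\bc_h(\be,\bv_h(\Xb))\le C|\be|\,\|\bv_h\|_{1,\Omega}.
\]
So the mean value of $\Y_h$ is bounded by $C\|\bv_h\|_{1,\Omega}$. The Poincar\'e and Korn inequalities then yield, also when $\beta=0$,
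\[
\|\bv_h\|_{1,\Omega}^2+\|\Y_h\|_{1,\B}^2\le C\big(\ba_f(\bv_h,\bv_h)+\ba_s(\Y_h,\Y_h)\big).
\]

\emph{Conclusion.} By Brezzi's theorem~\cite{BBF}, the restricted problem has a unique solution $(\bu_h^\star,\X_h^\star,\lam_h^\star)$, which satisfies the stated bound. The functional
\[
\bv_h\mapsto\ba_f(\bu_h^\star,\bv_h)+\bc_h(\lam_h^\star,\bv_h(\Xb))-F_h(\bv_h)
\]
vanishes on $\Vdiv$, and by~\eqref{eq:chcont} its norm on $\Vh$ obeys the same bound. The Stokes inf-sup condition gives a unique $p_h^\star$ satisfying~\eqref{eq:fluidh}, together with its estimate.
\end{proof}

\section{Sharpness examples}\label{sec:examples}

We conclude with a family of meshes on which the quadrature error can be computed by hand. The dimension, the degrees and the rules are arbitrary, subject to Assumptions~\ref{as:spaces} and~\ref{as:rules}.

Let $\Omega=(-1,2)^d$ and $\B=(0,1)^d$, and let $\Xb$ be the identity. Let $1/H$ be an even integer, let $N\ge2$ be an integer, and put $h=H/N$. We divide $\B$ into cubes of side $h$, and each cube into $d!$ simplices by the Kuhn subdivision. The quadrature nodes are placed in the same way in all cubes. The two rules then induce fixed composite rules on the unit cube, with error functionals $\widehat E^0$ and $\widehat E^1$ (integral minus quadrature). For $0<\theta<1$, consider the Peano kernels
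\[
\epsilon_0(\theta)=\widehat E^0\big(\max\{\hat s_1-\theta,0\}\big),\qquad
\epsilon_1(\theta)=\widehat E^1\big(\mathbf 1_{\{\hat s_1>\theta\}}\big).
\]
Away from the first coordinates of the nodes, $\epsilon_0''=1$ and $\epsilon_1'=-1$. Both kernels therefore have finitely many zeros. We fix $\theta$, different from these coordinates, such that $\epsilon_0=\epsilon_0(\theta)$ and $\epsilon_1=\epsilon_1(\theta)$ are nonzero.

In $\Omega$ we take the Kuhn subdivision of the tensor grid which has spacing $H$ in $x_2,\dots,x_d$ and, in the first direction, the planes $x_1=\xi_j$ with
\[
\xi_j=jH\quad(j\text{ even}),\qquad\xi_j=jH+\theta h\quad(j\text{ odd}).
\]
The mesh $\T_h^\Omega$ is this mesh or, for the Bercovier--Pironneau element, its uniform refinement. Any pair satisfying Assumption~\ref{as:spaces} can be used, for instance the MINI element. Both meshes are quasi-uniform, with
\[
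h_\B\simeq h,\qquad h_\Omega\simeq H,\qquad\varrho\simeq1/N.
\]

Let $\be$ be a unit vector. Let $\phi$ be the piecewise linear function with $\phi(\xi_j)=0$ for even $j$ and $\phi(\xi_j)=H$ for odd $j$. We define $\bv_h\in\Vh$ as the piecewise linear field on the unrefined mesh which equals $\phi(x_1)\be$ at the interior vertices. Its nodal values are at most $H$, so $\|\bv_h\|_{1,\Omega}\le C$. On $\B$ we have $\bv_h=\phi(s_1)\be$.

The function $\phi$ is affine on each solid cube, except in the slabs $\{\bs\in\B:jH<s_1<jH+h\}$ with $j$ odd. The union $\Sigma$ of these slabs has measure $1/(2N)$. In each slab, with $\hat s_1=(s_1-jH)/h$, the function $\phi$ is the sum of an affine function and $-\gamma h\max\{\hat s_1-\theta,0\}$, where
\[
\gamma=\frac{H}{H+\theta h}+\frac{H}{H-\theta h}\in[2,3].
\]
Let $\mmu_h=\psi(s_1)\be$, with $\psi$ continuous and piecewise linear on the grid of spacing $h$. Summing over the cubes in $\Sigma$, we find
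\begin{align}
E_0(\mmu_h,\bv_h)&=-\gamma\epsilon_0\frac{h}{2N}\qquad\text{if }\psi=1\text{ on }\Sigma,\label{eq:ex0}\\
E_1(\mmu_h,\bv_h)&=-\gamma\epsilon_1\int_\Sigma\psi'(s_1)\ds+O\Big(\frac hN\max|\psi|\Big).\label{eq:ex1}
\end{align}
The remainder in~\eqref{eq:ex1} is the contribution of the first rule.

We first show that Proposition~\ref{pr:quad} has the right dependence on a bounded ratio.

\begin{prop}\label{pr:sharpquad}
On these meshes, for $H$ small enough and all $N\ge2$,
\[
\sup_{\mmu_h}\frac{R(\mmu_h)}{\|\mmu_h\|_{0,\B}}\simeq\frac{h_\B^{3/2}}{h_\Omega^{1/2}}\quad\text{if }\bc=\bc_0,\qquad
\sup_{\mmu_h}\frac{R(\mmu_h)}{\|\mmu_h\|_{1,\B}}\simeq\frac{h_\B^{1/2}}{h_\Omega^{1/2}}\quad\text{if }\bc=\bc_1.
\]
\end{prop}

\begin{proof}
The upper bounds follow from~\eqref{eq:R}. For $\bc_0$, let $\psi$ equal one at the grid points which bound the slabs and zero at the others. Then $\|\mmu_h\|_{0,\B}\le CN^{-1/2}$, while~\eqref{eq:ex0} gives $R(\mmu_h)\ge ch/N$. For $\bc_1$, let $\psi(0)=0$, with $\psi'=1$ on the slabs and $\psi'=0$ elsewhere. Then $\max|\psi|\le1/N$ and $\|\mmu_h\|_{1,\B}\le CN^{-1/2}$, while~\eqref{eq:ex1} gives $R(\mmu_h)\ge c/N$ for small $H$.
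\end{proof}

\begin{rem}\label{rem:correction}
Propositions~5 and~6 of~\cite{BCG} would bound these suprema by $Ch_\B^{3/2}|\log h_\B|$ and by $C(h_\B^{1/2}|\log h_\B|+h_\B/h_\Omega)$, respectively. The first bound fails for $N=2$, and the second for $N=1/H$, as $H\to0$. The cause is~\cite[Lemma~2]{BCG}, where the $H^t(T)$ norm of a piecewise constant gradient is bounded by its $L^2(T)$ norm uniformly in $h_T$. By scaling, such a bound requires at least a factor $h_T^{-t}$. The experiments in~\cite{BCG} measure the quadrature error in the matrix $1$-norm, which is a different quantity. For a bounded ratio, the convergence rates~\eqref{eq:old} remain valid, as a consequence of Theorems~\ref{th:L2} and~\ref{th:H1}.
\end{rem}

The last result shows that the error of the solution has exactly the size predicted by those theorems.

\begin{teo}\label{th:sharp}
For each coupling there are data, independent of the meshes, with $\bg$ polynomial and $\bd=\mathbf0$, which have the following property. On the meshes above, with exact right hand sides, for $H$ small enough and all $N\ge2$,
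\[
\begin{aligned}
&\Ah=0&&\text{and}&&\err\simeq h_\B^2/h_\Omega&&\text{if }\bc=\bc_0,\\
&\Ah\le Ch_\B&&\text{and}&&\err\simeq h_\B/h_\Omega&&\text{if }\bc=\bc_1.
\end{aligned}
\]
\end{teo}

\begin{proof}
In both examples $\bu$, $p$, $\X$ and $\bd$ vanish, so that $\Dh=\osc=0$. The upper bounds for $\err$ follow from Theorems~\ref{th:L2} and~\ref{th:H1} and the bounds for $\Ah$. By Proposition~\ref{pr:verify}(1), $R(\mmu_h)\le R(\eeta_h)+C\|\mmu_h-\eeta_h\|_\LL$ for all $\mmu_h,\eeta_h\in\LL_h$. Minimizing over $\eeta_h$ and using Theorem~\ref{th:abstract}, we get
\begin{equation}\label{eq:lower}
R(\mmu_h)\le C\big(\Ch+\|\lam-\mmu_h\|_\LL\big)\le C\big(\err+\|\lam-\mmu_h\|_\LL\big).
\end{equation}

\emph{Case 1: $\bc=\bc_0$.} Take $\ff=\mathbf1_\B\be$ and $\bg=-\be$. Then $\lam=\be\in\LL_h$ and $\Ah=0$. With $\mmu_h=\be$, \eqref{eq:ex0} and~\eqref{eq:lower} give $\err\ge ch/N$.

\emph{Case 2: $\bc=\bc_1$.} Let $\Psi(s_1)=3s_1^2-2s_1^3$ and $\lam=\Psi\be$. The normal derivative of $\lam$ vanishes on $\partial\B$, so $\bc_1(\lam,\Y)=((\Psi-\Psi'')\be,\Y)_\B$ for all $\Y\in\bH^1(\B)$. Hence $\lam$ is the multiplier for the data $\ff=\mathbf1_\B(\Psi-\Psi'')\be$ and $\bg=-(\Psi-\Psi'')\be$.

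Let $\psi$ be the piecewise linear interpolant of $\Psi$, and $\mmu_h=\psi\be$. Then $\Ah\le\|\lam-\mmu_h\|_{1,\B}\le Ch$. We have $\psi'\ge0$ everywhere, and $\psi'\ge1$ on the slabs contained in $\{1/4\le s_1\le3/4\}$. For small $H$, \eqref{eq:ex1} therefore gives $R(\mmu_h)\ge c/N$. By~\eqref{eq:lower},
\[
\err\ge\frac cN-Ch=\frac{c-CH}{N},
\]
which proves the claim.
\end{proof}

\section{Conclusions}

We have determined the effect of assembling the coupling term without mesh intersection, in two and three dimensions and for elements of any degree. Up to data errors, the total error is equivalent to the best approximation error plus a single consistency term, which involves only the multiplier.

For a bounded mesh ratio this term is of order $h_\B^2/h_\Omega$ with $\bc_0$ and of order $h_\B/h_\Omega$ with $\bc_1$, under the hypotheses of Theorems~\ref{th:L2} and~\ref{th:H1}. No fixed admissible rule improves these orders in general. With $\bc_0$, linear elements lose no order of convergence. To guarantee a total error of order $h_\Omega^k$ for smooth solutions, one needs $h_\B\le Ch_\Omega^{(k+1)/2}$ with $\bc_0$ and $h_\B\le Ch_\Omega^{k+1}$ with $\bc_1$. When the solid mesh is the coarser one, the method with $\bc_0$ converges exactly in the range~\eqref{eq:threshold}. Our lower bounds concern the sum of the errors in the natural norms; individual unknowns or weaker norms may behave better.

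\end{document}
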